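\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}[theo]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Hy}{\mathbb H}
\newcommand{\id}{\mathbf 1}
\newcommand{\skp}[2]{\langle #1,#2\rangle}

\title[Complete tunneling asymptotics: an elementary proof]
{Tunneling for difference operators:\\
an elementary proof of the complete asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_\ep=T_\ep+V_\ep$ be a difference operator on $\ell^2(\ep\Z^d)$ with a
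multi-well potential. Klein and Rosenberger obtained a complete asymptotic
expansion of the interaction between two wells joined by one minimal Finsler
geodesic, or by a manifold of such geodesics. Their proof rests on a
pseudodifferential calculus with symbols analytic in the momentum. Starting
from the same one-well estimates, we prove both cases at once, using only
Green's identity with an $\ep$-independent cut-off, Taylor's formula, Poisson
summation and Laplace's method.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the complete asymptotic expansion, due to Klein
and Rosenberger \cite{KR18}, of the tunneling interaction between two wells of a
semiclassical difference operator. The operators in question act on
$\ell^2(\ep\Z^d)$, for small $\ep>0$, by
\begin{equation}\label{H}
H_\ep=T_\ep+V_\ep,\qquad
(T_\ep u)(x)=\sum_{\eta\in\Z^d}a_\eta(x;\ep)\,u(x+\ep\eta),
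\end{equation}
where $V_\ep$ is a potential with several wells.

The model for this theory is the work of Helffer and Sj\"ostrand \cite{HS84} on
Schr\"odinger operators. For \eqref{H}, the Finsler distance which governs the
decay of eigenfunctions was constructed in \cite{KR08}. In \cite{KR12} the
eigenvalue splitting was reduced to an interaction matrix built from one-well
Dirichlet eigenfunctions, and in \cite{KR16} these eigenfunctions were compared
with their WKB expansions.

The off-diagonal entry $w_{jk}$ of that matrix was then expanded in
\cite[Theorems 1.8 and 1.12]{KR18}, by a method adapted from \cite{HS88,HP}.
There a sharp cut-off is replaced by a superposition of Gaussians of width
$\sqrt\ep$. The commutator of $T_\ep$ with each Gaussian is written as a
derivative, by means of a contour deformation and a Borel-summed symbol, and the
result is evaluated with a symbolic calculus on $\R^d\times(\R/2\pi\Z)^d$. We know
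of no other proof, and we shall need none of these constructions.

We begin with the setting of \cite{KR18}, indexing jumps by $\eta\in\Z^d$ rather
than by $\ep\eta$. We write $\N=\{0,1,\dots\}$ and $D_\ep=D\cap\ep\Z^d$ for
$D\subset\R^d$.

\begin{hyp}\label{hypH}
\begin{enumerate}
\item The $a_\eta(\cdot\,;\ep)$ are real and smooth, and
$a_\eta(x;\ep)=a_{-\eta}(x+\ep\eta;\ep)$. There are smooth functions
$a^{(r)}_\eta$ such that, for all $B>0$, $r,N\in\N$ and $\alpha\in\N^d$,
\begin{equation}\label{decay}
|\partial^\alpha a_\eta^{(r)}|\le Ce^{-B|\eta|},\qquad
\Bigl|\partial^\alpha\Bigl(a_\eta-\sum_{r<N}\ep^ra^{(r)}_\eta\Bigr)\Bigr|
\le C\ep^Ne^{-B|\eta|},
\end{equation}
with $C$ independent of $x$, $\eta$ and $\ep$.
\item $\sum_\eta a^{(0)}_\eta=0$, and $a_\eta^{(0)}\le0$ for $\eta\ne0$. For each
$x$, the vectors $\eta$ with $a^{(0)}_\eta(x)<0$ span $\R^d$.
\item $V_\ep$ is smooth, real, polynomially bounded, and larger than a fixed
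positive constant outside a fixed ball. Locally uniformly,
$V_\ep\sim\sum_r\ep^rV_r$ with smooth $V_r$. The function $V_0\ge0$ has finitely
many zeros $x^m$, the wells, all of them non-degenerate.
\item $\sum_\eta a_\eta^{(0)}(x^m)\cos(\eta\cdot\xi)>0$ for every well $x^m$ and
all $\xi\in\R^d\setminus2\pi\Z^d$.
\end{enumerate}
\end{hyp}

By (1), $T_\ep$ is bounded and symmetric, and $a^{(0)}_\eta=a^{(0)}_{-\eta}$. Let
$d_F$ be the Finsler distance associated in \cite{KR08} with
\[
\tilde h_0(x,\xi)=-\sum_\eta a^{(0)}_\eta(x)\cosh(\eta\cdot\xi)-V_0(x)
\]
at energy zero, and put $d^m(x)=d_F(x,x^m)$. For a compact set
$\Sigma\subset\R^d$, the Dirichlet operator $H_\ep^\Sigma$ is $\id_\Sigma H_\ep$
acting on functions supported in $\Sigma_\ep$.

\begin{hyp}\label{hypM}
\begin{enumerate}
\item For some $\theta>0$, the sums
$\sum_\eta a_\eta(x;\ep)^2e^{2d_F(x,x+\ep\eta)/\ep}|\ep\eta|^{d+\theta}$ are
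uniformly bounded.
\item Each well $x^m$ lies in a compact region $M_m$ with $C^2$ boundary which
contains no other well, and $d^m\in C^2(M_m)$. Over $M_m$, the outgoing manifold
of $(x^m,0)$ for the Hamiltonian flow of $\tilde h_0$ is the graph of
$\nabla d^m$, and the backward flow preserves this graph.
\item $\mathcal I_\ep$ is a closed interval with endpoints $O(\ep)$. For some
$\omega(\ep)>0$ with $|\log\omega(\ep)|=o(1/\ep)$, neither $H_\ep$ nor any
$H_\ep^{M_m}$ has a spectral point $\lambda$ with
$0<\dist(\lambda,\mathcal I_\ep)\le\omega(\ep)$.
\end{enumerate}
\end{hyp}

Now fix two wells $x^j\neq x^k$ and set
\[
S_{jk}=d_F(x^j,x^k),\qquad \Phi=d^j+d^k-S_{jk}\ge0,\qquad
\Hy_s=\{x\in\R^d\mid x_d=s\}.
\]

\begin{hyp}\label{hypjk}
\begin{enumerate}
\item For $m=j,k$, the operator $H_\ep^{M_m}$ has exactly one eigenvalue $\mu_m$
in $\mathcal I_\ep$, with real normalized eigenfunction $v_m$, extended by zero.
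The other Dirichlet operators have none.
\item $\mu_j-\mu_k=O(\ep^\infty)$.
\item There are $c\in(x^j_d,x^k_d)$ and $a'>0$ such that $E=\{\Phi\le a'\}$
satisfies
\[
E\cap\{x_d<c\}\subset\mathring M_j,\qquad E\cap\{x_d\ge c\}\subset\mathring M_k.
\]
\end{enumerate}
\end{hyp}

The quantity to be expanded is the interaction term
\begin{equation}\label{w}
w_{jk}=\skp{v_j}{(1-\id_{M_k})T_\ep v_k}.
\end{equation}
Like \cite{KR18}, we start from two one-well estimates of \cite{KR16}, recalled
in Appendix \ref{app}. In pointwise form they say that, for $m=j,k$,
\begin{align}
|v_m(x)|&\le C\ep^{-N_0}e^{-d^m(x)/\ep}, && x\in\ep\Z^d,\label{agmon}\\
v_m(x)&=\ep^{\frac d4-N_m}e^{-d^m(x)/\ep}
\Bigl(\sum_{p<N}\ep^pb^m_{p-N_m}(x)+O(\ep^N)\Bigr), && x\in K_\ep,\label{wkb}
\end{align}
for every compact $K\subset\mathring M_m$ and every $N\in\N$. The functions
$b^m_{p-N_m}\in C_0^\infty(\R^d)$ are the WKB amplitudes. Here and below, $p$ and
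$q$ run through $\N/2$.

The last hypothesis describes the union $G$ of all minimal geodesics from $x^j$
to $x^k$. We put $G_s=G\cap\Hy_s$.

\begin{hyp}\label{hypG}
For some $0\le\ell<d$, the set $G$ is, near $\Hy_c$, a submanifold of dimension
$\ell+1$ which is transversal to $\Hy_c$. For each $y\in G_c$, the Hessian of
$d^j+d^k$ is positive definite on the orthogonal complement $\mathcal N_y$ of
$T_yG_c$ in $\R^{d-1}\times\{0\}$.
\end{hyp}

Let $D^2_\perp(d^j+d^k)(y)$ be the matrix of this form in an orthonormal basis of
$\mathcal N_y$; an empty determinant equals $1$. Let $d\sigma$ be the Euclidean
surface measure, which is counting measure if $\ell=0$.

\begin{theo}[Klein--Rosenberger]\label{main}
Under Hypotheses \ref{hypH}--\ref{hypG} there are real numbers $I_p$ such that,
as $\ep\to0$,
\begin{equation}\label{expansion}
w_{jk}\sim\ep^{\frac{1-\ell}2-(N_j+N_k)}e^{-S_{jk}/\ep}\sum_{p\in\N/2}\ep^pI_p .
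\end{equation}
The first of them is
\begin{equation}\label{I0}
I_0=(2\pi)^{\frac{d-1-\ell}2}\int_{G_c}
\frac{b^j_{-N_j}(y)\,b^k_{-N_k}(y)}{\sqrt{\det D^2_\perp(d^j+d^k)(y)}}
\sum_{\eta\in\Z^d}a^{(0)}_\eta(y)\,\eta_d
\sinh\bigl(\eta\cdot\nabla d^j(y)\bigr)\,d\sigma(y).
\end{equation}
\end{theo}

\begin{rem}
\begin{enumerate}
\item For a unique minimal geodesic, crossing $\Hy_c$ at the point $y_0$, we have
$\ell=0$ and the integral is evaluation at $y_0$. This is
\cite[Theorem 1.8]{KR18}. The case $\ell\ge1$ is \cite[Theorem 1.12]{KR18}, whose
formula is to be read with the leading amplitudes and an orthonormal normal
frame. We do not need $G$ to be orientable.
\item Hypotheses \ref{hypH} and \ref{hypM} restate Hypotheses 1.1, 1.2 and 1.4 of
\cite{KR18}. Hypothesis 1.5 there, in which $\mu_j-\mu_k$ is exponentially small,
implies our Hypothesis \ref{hypjk}; in its notation, $a'=S_0+a-S_{jk}$. We allow
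$c\neq0$ in order to cover the change of origin permitted in \cite{KR18}.
\end{enumerate}
\end{rem}

The idea of the proof is to separate the wells by a smooth step function $\chi$
which \emph{does not depend on $\ep$}. Green's identity reduces $w_{jk}$ to
$\skp{v_j}{[\chi,T_\ep]v_k}$, and this commutator can be expanded by Taylor's
formula. The resulting phase is $\Phi$ itself, which is constant along the
geodesics. This degeneracy is harmless, because a lattice sum may be replaced by
an integral for \emph{any} smooth non-negative phase. Laplace's method then gives
\eqref{expansion}, with $I_0$ an average of the expression \eqref{I0} over
parallel hyperplanes. Since $w_{jk}$ does not depend on $\chi$, the average can
be removed at the end.

The ingredients are classical. Writing the interaction as a current between the
wells goes back to Herring \cite{He}. Its rigorous form, including the use of
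smooth cut-offs, is in \cite{HS84}; see also \cite[Chapter 6]{DS}, and
\cite{KR20} for manifolds of geodesics in the continuum. Discrete versions with a
sharp cut-off appear in \cite{Ga} for one-dimensional recursion relations, and in
\cite[Proposition 1.7]{KR12} for the operators \eqref{H}; our Proposition
\ref{green} is a smooth variant of the latter. The use of Poisson summation
follows Di Ges\`u \cite{DG}, as it does in \cite{KR18}. We combine it with
Glaeser's inequality \cite{Gl}, which makes that step independent of the geometry.

In Section \ref{prelim} we express $w_{jk}$ through Laplace integrals, with no
assumption on the geodesics. Section \ref{proof} evaluates these integrals and
proves Theorem \ref{main}. Appendix \ref{app} lists the one-well results we
quote. No result of \cite{KR12} or \cite{KR18} is used.

\section{Preliminary results: $w_{jk}$ as a Laplace integral}\label{prelim}

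In this section only Hypotheses \ref{hypH}--\ref{hypjk} are in force. Put
$M=M_j\cup M_k$ and $Z=\{\Phi=0\}$. Since $Z\subset E\subset M$, the set $Z$ is
compact. By Hypothesis \ref{hypjk}(3) there is therefore $\delta>0$ such that
\begin{equation}\label{sep}
Z\cap\{x_d<c\}\subset\mathring M_j,\qquad
Z\cap\{x_d\ge c-\delta\}\subset\mathring M_k .
\end{equation}
Take any $\rho\in C_0^\infty((c-\delta,c))$ with $\rho\ge0$ and $\int\rho=1$, and
set
\[
\chi(x)=\int_{x_d}^\infty\rho(s)\,ds,\qquad
U=\mathring M_j\cap\mathring M_k\cap\{c-\delta<x_d<c\}.
\]
The functions $d^j$ and $d^k$ are smooth on $U$. By \eqref{sep}, we can choose
$\psi\in C_0^\infty(U)$ equal to $1$ near the compact set $Z\cap\supp\nabla\chi$.

Let $L$ be a Lipschitz constant for $d^j$ and $d^k$ on a ball containing $M$.
Since $v_m$ vanishes outside $M$, \eqref{agmon} gives
\begin{equation}\label{rough}
|v_m(x+\ep\eta)|\le C\ep^{-N_0}e^{L|\eta|}e^{-d^m(x)/\ep},
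\qquad x\in M_\ep,\ \eta\in\Z^d,\ m=j,k.
\end{equation}

\begin{prop}\label{green}
Up to an error $O(\ep^\infty e^{-S_{jk}/\ep})$, the term $w_{jk}$ equals
\begin{equation}\label{current}
\sum_{x\in\ep\Z^d}\psi(x)\sum_{\eta\in\Z^d}a_\eta(x;\ep)
\bigl(\chi(x)-\chi(x+\ep\eta)\bigr)\,v_j(x)\,v_k(x+\ep\eta).
\end{equation}
\end{prop}

\begin{proof}
The Dirichlet eigenvalue equation reads $H_\ep v_m=\mu_mv_m+r_m$, where
$r_m=(1-\id_{M_m})T_\ep v_m$, and $w_{jk}=\skp{v_j}{r_k}$. By symmetry of $H_\ep$,
\[
\skp{v_j}{[\chi,T_\ep]v_k}=\skp{v_j}{\chi H_\ep v_k}-\skp{H_\ep v_j}{\chi v_k}.
\]
Hence
\begin{equation}\label{identity}
w_{jk}-\skp{v_j}{[\chi,T_\ep]v_k}
=\skp{v_j}{(1-\chi)r_k}+\skp{r_j}{\chi v_k}+(\mu_j-\mu_k)\skp{v_j}{\chi v_k}.
\end{equation}
By \eqref{rough} and \eqref{decay}, $|v_m|+|r_m|\le C\ep^{-N_0}e^{-d^m/\ep}$ on
$M_\ep$. So each scalar product on the right is a sum, over $O(\ep^{-d})$ points
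$x\in M_\ep$, of terms of size $O(\ep^{-2N_0}e^{-(S_{jk}+\Phi(x))/\ep})$. In the
first two sums, $x$ is confined to the compact sets
\[
\bigl(M\cap\supp(1-\chi)\bigr)\setminus\mathring M_k\qquad\text{and}\qquad
\bigl(M\cap\supp\chi\bigr)\setminus\mathring M_j
\]
respectively. By \eqref{sep} these sets miss $Z$, so $\Phi$ has a positive lower
bound on them. The third sum carries the factor $\mu_j-\mu_k=O(\ep^\infty)$. Thus
\eqref{identity} is $O(\ep^\infty e^{-S_{jk}/\ep})$.

The difference between $\skp{v_j}{[\chi,T_\ep]v_k}$ and \eqref{current} is the
sum \eqref{current} with $1-\psi$ in place of $\psi$. On the compact set
$M\cap\supp(1-\psi)$, the continuous function
$\Phi+\dist(\cdot,\supp\nabla\chi)$ has no zero, so it is at least some
$\kappa>0$. If $\chi(x)\ne\chi(x+\ep\eta)$, then
$\dist(x,\supp\nabla\chi)\le\ep|\eta|$. Every non-zero term of the difference
therefore has $\Phi(x)+\ep|\eta|\ge\kappa$. By \eqref{rough}, and \eqref{decay}
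with $B=L+2$, such a term is bounded by
\[
C\ep^{-2N_0}e^{-2|\eta|}e^{-(S_{jk}+\Phi(x))/\ep}
\le C\ep^{-2N_0}e^{-|\eta|}e^{-(S_{jk}+\kappa)/\ep}.
\]
Summing over $\eta\in\Z^d$ and $x\in M_\ep$ finishes the proof.
\end{proof}

The only factor in \eqref{current} whose expansion needs an argument is the last.

\begin{Lem}\label{taylor}
There are polynomials $P_p(x,\cdot)$, with coefficients smooth in $x\in U$ and
with $P_0(x,\eta)=b^k_{-N_k}(x)$, such that for every $N\in\N$
\begin{equation}\label{shift}
\ep^{N_k-\frac d4}e^{d^k(x)/\ep}v_k(x+\ep\eta)
=e^{-\eta\cdot\nabla d^k(x)}\sum_{p<N}\ep^pP_p(x,\eta)
+O\bigl(\ep^Ne^{(L+1)|\eta|}\bigr),
\end{equation}
uniformly in $x\in(\supp\psi)_\ep$ and $\eta\in\Z^d$.
\end{Lem}

\begin{proof}
Choose $\kappa>0$ so that the closed $\kappa$-neighborhood $K$ of $\supp\psi$
lies in $U$. For $0\le h|\eta|\le\kappa$ put
\[
f_p(h)=b^k_{p-N_k}(x+h\eta)\,
\exp\Bigl(-\int_0^1\eta\cdot\nabla d^k(x+th\eta)\,dt\Bigr).
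\]
Then $|f_p^{(i)}(h)|\le C_{p,i}(1+|\eta|)^{2i}e^{L|\eta|}$, and $f^{(i)}_p(0)$ is
$e^{-\eta\cdot\nabla d^k(x)}$ times a polynomial in $\eta$ with coefficients
smooth on $U$. Define
$P_q=e^{\eta\cdot\nabla d^k(x)}\sum_{p+i=q}f_p^{(i)}(0)/i!$.

If $\ep|\eta|\le\kappa$, then by \eqref{wkb} the left side of \eqref{shift} is
$\sum_{p<N}\ep^pf_p(\ep)+O(\ep^Ne^{L|\eta|})$, and Taylor's formula for the $f_p$
at $h=0$ gives \eqref{shift}.

If $\ep|\eta|>\kappa$, then each fixed power of $\ep^{-1}<|\eta|/\kappa$ is
$O(e^{|\eta|})$. So the sum on the right of \eqref{shift}, with its exponential
factor, is absorbed by the remainder, and by \eqref{rough} so is the left side.
\end{proof}

Next we pass from sums to integrals. All that is used about $\Phi$ is that it is
smooth and non-negative on $U$.

\begin{Lem}\label{poisson}
For $A\in C_0^\infty(U)$,
\[
\ep^d\sum_{x\in\ep\Z^d}A(x)e^{-\Phi(x)/\ep}=\int Ae^{-\Phi/\ep}\,dx+O(\ep^\infty).
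\]
\end{Lem}

\begin{proof}
For a small fixed $\tau>0$ and all $x\in\supp A$, Taylor's formula gives
\[
0\le\Phi\bigl(x-\tau\nabla\Phi(x)\bigr)\le\Phi(x)-\tfrac\tau2|\nabla\Phi(x)|^2 .
\]
Thus $|\nabla\Phi|\le C\sqrt\Phi$ on $\supp A$, which is Glaeser's inequality. It
follows that
\[
|\ep^{-1}\partial^\beta\Phi|\le C_\beta\,\ep^{-|\beta|/2}(1+\Phi/\ep)^{1/2}
\quad\text{on }\supp A
\]
for $|\beta|=1$; for $|\beta|\ge2$ this bound is trivial. Now
$\partial^\alpha e^{-\Phi/\ep}$ is a linear combination of products
$e^{-\Phi/\ep}\prod_i\ep^{-1}\partial^{\beta_i}\Phi$ with $\beta_i\neq0$ and
$\sum_i\beta_i=\alpha$, and $e^{-\Phi/\ep}$ absorbs every power of $1+\Phi/\ep$.
Hence $f=Ae^{-\Phi/\ep}$ satisfies $\partial^\alpha f=O(\ep^{-|\alpha|/2})$
uniformly. For $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ this gives
$|\xi|^{2N}|\hat f(\xi)|\le\|\Delta^Nf\|_{L^1}\le C_N\ep^{-N}$. By Poisson's
summation formula, for every $N>d/2$,
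\[
\Bigl|\ep^d\sum_{x\in\ep\Z^d}f(x)-\hat f(0)\Bigr|
\le\sum_{\nu\in\Z^d\setminus\{0\}}|\hat f(2\pi\nu/\ep)|
\le C_N\ep^N\sum_{\nu\ne0}|\nu|^{-2N}=O(\ep^N).\qedhere
\]
\end{proof}

\begin{cor}\label{integral}
There are $\ep$-independent functions $A_p\in C_0^\infty(U)$ such that, for every
$N\in\N$,
\begin{equation}\label{wint}
w_{jk}=\ep^{1-\frac d2-(N_j+N_k)}e^{-S_{jk}/\ep}
\Bigl(\sum_{p<N}\ep^p\int A_pe^{-\Phi/\ep}\,dx+O(\ep^N)\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{A0}
A_0(x)=\psi(x)\rho(x_d)\,b^j_{-N_j}(x)\,b^k_{-N_k}(x)
\sum_\eta a_\eta^{(0)}(x)\,\eta_d\,e^{-\eta\cdot\nabla d^k(x)}.
\end{equation}
\end{cor}

\begin{proof}
In \eqref{current} insert \eqref{decay} for $a_\eta$, \eqref{wkb} for $v_j$,
\eqref{shift} for $v_k$, and
\[
\chi(x)-\chi(x+\ep\eta)=\ep\Bigl(\sum_{i=0}^{N-1}\ep^i
\frac{\eta_d^{\,i+1}}{(i+1)!}\rho^{(i)}(x_d)+O\bigl(\ep^N|\eta|^{N+1}\bigr)\Bigr).
\]
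The coefficients and the remainder of $a_\eta$ decay faster than any exponential
in $\eta$, while those of the other factors grow at most exponentially. The same
holds for the $x$-derivatives of the coefficients. We may therefore multiply out
and sum over $\eta$. The summand of \eqref{current} at $x\in(\supp\psi)_\ep$
becomes, uniformly in $x$,
\[
\ep^{1+\frac d2-(N_j+N_k)}e^{-(S_{jk}+\Phi(x))/\ep}
\Bigl(\sum_{p<N}\ep^pA_p(x)+O(\ep^N)\Bigr),
\]
where the $A_p$ are smooth and supported in $\supp\psi$, and $A_0$ is given by
\eqref{A0}. Now sum over the $O(\ep^{-d})$ points $x$, using Lemma \ref{poisson}
for each $A_p$ and $\Phi\ge0$ for the remainder, and apply Proposition
\ref{green}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We now assume Hypothesis \ref{hypG} as well, and put $n=d-1-\ell$.

\medskip
\noindent{\sl Step 1: The zero set of $\Phi$.}
We claim that $Z$ and $G$ coincide in the slab $\{c-\delta\le x_d\le c\}$.
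Clearly $G\subset Z$. Conversely, let $x\in Z$ lie in the slab. Then $x\in M_k$
by \eqref{sep}. Since $E$ is a neighborhood of $Z$, the point $x$ is a limit of
points of $E\cap\{x_d<c\}$, so $x\in M_j$ too. Thus $x$ is joined to both wells
by minimal geodesics (Theorem \ref{distance}). Together they form a curve of
length $d^j(x)+d^k(x)=S_{jk}$, so $x\in G$.

In particular, the part of $G$ in the slab is a compact subset of $M_j\cap M_k$,
where $d^j$ and $d^k$ are $C^2$. By compactness and continuity, we may take
$\delta$ so small that Hypothesis \ref{hypG} holds with any $s\in[c-\delta,c]$ in
place of $c$. By transversality, the $G_s$ then form a smooth family of compact
$\ell$-dimensional manifolds. Let $F(s)$ be the right side of \eqref{I0} with
$G_s$ in place of $G_c$. Then $F$ is continuous on $[c-\delta,c]$. We apply
Section \ref{prelim} with this $\delta$.

\medskip
\noindent{\sl Step 2: Laplace's method.}
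We show that for every $A\in C_0^\infty(U)$ there are numbers $J_q(A)$ with
\begin{equation}\label{laplace}
\begin{gathered}
\int Ae^{-\Phi/\ep}\,dx\sim\ep^{\frac n2}\sum_{q\in\N/2}\ep^qJ_q(A),\\
J_0(A)=(2\pi)^{\frac n2}\int_{c-\delta}^c\int_{G_s}
\frac{A(y)}{\sqrt{\det D^2_\perp(d^j+d^k)(y)}}\,d\sigma(y)\,ds .
\end{gathered}
\end{equation}
If $\supp A$ misses $G$, the integral is exponentially small by Step 1. By a
partition of unity, we may thus assume that $A$ is supported in a small
neighborhood of a point of $G\cap U$. There we choose an orthonormal basis
$\nu_1(y),\dots,\nu_n(y)$ of $\mathcal N_y$ depending smoothly on $y\in G$. Since
$\R^d=T_yG\oplus\mathcal N_y$, the formula
\[
x=y+t_1\nu_1(y)+\dots+t_n\nu_n(y),\qquad y\in G,\quad |t|<t_0,
\]
defines local coordinates. It preserves the height $s=x_d=y_d$, and in each
$\Hy_s$ it gives normal coordinates around $G_s$. By Fubini's theorem,
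$dx=\Theta(y,t)\,dt\,d\sigma(y)\,ds$ with $\Theta$ smooth and $\Theta(y,0)=1$.

Since $\Phi\ge0$ vanishes on $G$, so does $\nabla\Phi$. Taylor's formula with
integral remainder gives $\Phi=\frac12\,t\cdot Q(y,t)t$, with a smooth symmetric
matrix $Q$ and $Q(y,0)=D^2_\perp(d^j+d^k)(y)$. If the neighborhood is small
enough, $Q\ge\kappa>0$ on it. Substituting $t=hu$ with $h=\sqrt\ep$ turns the
$t$-integral into $h^ng(y,h)$, where
\[
g(y,h)=\int_{\R^n}(A\Theta)(y,hu)\,e^{-\frac12u\cdot Q(y,hu)u}\,du
\]
and the integrand is zero for $|hu|\ge t_0$. This integrand is smooth in
$h\in[0,1]$, and each of its $h$-derivatives is bounded by a polynomial in $|u|$
times $e^{-\kappa|u|^2/2}$, uniformly in $y$ and $h$. Hence $g$ has a Taylor
expansion at $h=0$, uniformly in $y$, and its first term is
\[
g(y,0)=(2\pi)^{\frac n2}A(y)\bigl(\det Q(y,0)\bigr)^{-\frac12}.
\]
Integration with respect to $d\sigma(y)\,ds$ gives \eqref{laplace}. (If $n=0$,
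there is no variable $t$ and $g=A$.)

\medskip
\noindent{\sl Step 3: The expansion and its leading term.}
Insert \eqref{laplace} into \eqref{wint}. Since $N$ is arbitrary and
$1-\frac d2+\frac n2=\frac{1-\ell}2$, we obtain \eqref{expansion} with
$I_p=\sum_{q\le p}J_q(A_{p-q})$. The coefficients of an asymptotic expansion are
unique. So the $I_p$ are real, because $w_{jk}$ is real, and they do not depend
on $\rho$.

At $y\in G\cap U$ we have $\psi(y)\rho(y_d)=\rho(y_d)$ and
$\nabla d^k(y)=-\nabla d^j(y)$. Since $a^{(0)}_\eta=a^{(0)}_{-\eta}$, the sum in
\eqref{A0} is then
\[
\sum_\eta a_\eta^{(0)}(y)\,\eta_d\,e^{\eta\cdot\nabla d^j(y)}
=\sum_\eta a_\eta^{(0)}(y)\,\eta_d\sinh\bigl(\eta\cdot\nabla d^j(y)\bigr).
\]
Therefore
\[
I_0=J_0(A_0)=\int_{c-\delta}^c\rho(s)F(s)\,ds .
\]
This identity no longer contains $\ep$, and it holds for every probability
density $\rho\in C_0^\infty((c-\delta,c))$. Let $\supp\rho$ shrink to $c$. As $F$
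is continuous, we get $I_0=F(c)$, which is \eqref{I0}. \qed

\appendix

\section{Earlier results for one well}\label{app}

The following statements are all that we take from the earlier theory, and both
are also inputs of \cite{KR18}. Hypotheses \ref{hypH}(2)--(4), \ref{hypM} and the
spectral condition in \ref{hypjk}(1) enter our argument only through them.

\begin{theo}[{\cite{KR08}; \cite[Section 1]{KR16}}]\label{distance}
Under Hypotheses \ref{hypH} and \ref{hypM}, the distance $d_F$ is symmetric,
satisfies the triangle inequality and is locally Lipschitz. For each well $x^m$,
the function $d^m$ is smooth in $\mathring M_m$, and every point of $M_m$ is
joined to $x^m$ by a minimal geodesic.
\end{theo}

\begin{theo}[{\cite[Proposition 3.1, Theorems 1.7 and 1.8]{KR16}}]\label{onewell}
Assume Hypotheses \ref{hypH}, \ref{hypM} and \ref{hypjk}(1), and let
$m\in\{j,k\}$.
\begin{enumerate}
\item There is $N_0\in\N$ such that
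$\|e^{d^m/\ep}v_m\|_{\ell^2}=O(\ep^{-N_0})$.
\item On $M_m$, the approximate eigenfunction belonging to $v_m$ has the form
\[
\hat v_m=\ep^{\frac d4}e^{-d^m/\ep}b^m,\qquad
b^m(x;\ep)\sim\sum_{p\in\N/2}\ep^{p-N_m}b^m_{p-N_m}(x)
\quad\text{uniformly in }x,
\]
with $N_m\in\N$ and $b^m_{p-N_m}\in C_0^\infty(\R^d)$. With the sign of $v_m$
chosen to match that of $\hat v_m$, one has
\[
\|e^{d^m/\ep}(v_m-\hat v_m)\|_{\ell^2(K_\ep)}=O(\ep^\infty)
\]
for every compact $K\subset\mathring M_m$.
\end{enumerate}
\end{theo}

Since $|u(x)|\le\|u\|_{\ell^2}$, these two estimates give \eqref{agmon} and
\eqref{wkb}.

\end{document}
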